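\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}[1][Proof]
  {\medbreak\noindent{\bf #1.} }{\hfill$\bullet$\bigbreak}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title{Phase transitions of inhomogeneous Bernoulli products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} Batakis and Testud showed that the $L^q$-spectrum of an
inhomogeneous Bernoulli product can fail to be differentiable on a dense subset
of $(1,+\infty)$. We prove this by an explicit construction, based on the fact
that a secant crosses a strictly convex curve transversally. Every countable
subset of $(1,+\infty)$ turns out to be the exact set of phase transitions, in
that interval, of some product. We also give short proofs of their two theorems
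on the multifractal formalism.

\section{Introduction}

Let $\Sigma=\{0,1\}^{\N}$, where $\N=\{1,2,\dots\}$. We write $\mathcal F_n$ for
the family of cylinders $I_{\epsilon_1\dots\epsilon_n}$ obtained by fixing the
first $n$ digits, and $I_n(x)$ for the one that contains $x$. Hausdorff
dimension, denoted by $\dim$, refers to the usual metric, in which these
cylinders have diameter $2^{-n}$.

The {\em inhomogeneous Bernoulli product} with weights $p_n\in(0,1)$ is the
probability measure $\mu$ on $\Sigma$ given by
\[
\mu(I_{\epsilon_1\dots\epsilon_n})
=\prod_{i=1}^n p_i^{1-\epsilon_i}(1-p_i)^{\epsilon_i}.
\]
Our purpose is to give simple proofs of the theorems of Batakis and Testud
\cite{BT11} on these measures, chiefly of their theorem on dense phase
transitions.

We recall the terms involved. Put $\alpha_n(x)=-\frac1n\log_2\mu(I_n(x))$.
Multifractal analysis is concerned with the size of the level sets
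\begin{align*}
E_\alpha&=\{x:\liminf_n\alpha_n(x)=\alpha\},&
F_\alpha&=\{x:\limsup_n\alpha_n(x)=\alpha\},\\
\underline E_\alpha&=\{x:\liminf_n\alpha_n(x)\le\alpha\},&
\overline F_\alpha&=\{x:\limsup_n\alpha_n(x)\ge\alpha\}.
\end{align*}
The {\em $L^q$-spectrum} of $\mu$ is $\tau=\limsup_n\tau_n$, where
\begin{equation}\label{mean}
\tau_n(q)=\frac1n\log_2\sum_{I\in\mathcal F_n}\mu(I)^q
=\frac1n\sum_{i=1}^n\tau(p_i,q),\qquad
\tau(p,q)=\log_2\bigl(p^q+(1-p)^q\bigr).
\end{equation}
The function $\tau$ is convex, and finite on $[0,+\infty)$. On $(-\infty,0)$ it
is finite everywhere or nowhere, since there $\tau(p,q)$ is within $1$ of
$q\log_2\min(p,1-p)$. The {\em multifractal formalism} holds at $\alpha$ if
$\dim E_\alpha$ equals
\[
\tau^*(\alpha)=\inf_{q\in\R}\bigl(\alpha q+\tau(q)\bigr).
\]
A {\em phase transition} is a point where the one-sided derivatives
$\tau'(q^-)$ and $\tau'(q^+)$ differ. These derivatives are defined when
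$\tau(q)<+\infty$. They are then finite, except that they may equal $-\infty$
at $q=0$; to cover this case we set $\tau^*(+\infty)=\tau(0)=1$.

For constant weights, $\tau$ is analytic and the formalism is classical (see
\cite{BMP92}). Products in which two sets of weights alternate on longer and
longer blocks have a spectrum equal to the maximum of two analytic functions,
and are a standard source of examples \cite{BBH02,BT11,BP13,She13}. Phase
transitions at negative $q$ occur for some self-similar measures \cite{Tes06}.
Barral \cite{Bar15} realized every admissible function as the $L^q$-spectrum of
a measure on $\R^d$, and Kucherenko and Quas \cite{KQ21} proved an analogous
result for the pressure of continuous potentials. Both results give dense phase
transitions, but neither provides a Bernoulli product.

We now state the results. The first two are Theorems 1.1 and 1.2 of
\cite{BT11}. Section 2 contains the proof of the general estimate.

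\begin{Theorem}\label{bounds}
For every inhomogeneous Bernoulli product and every $q\in\R$ with
$\tau(q)<+\infty$,
\begin{align*}
\liminf_{n\to\infty}\bigl(\tau_n(q)-q\tau_n'(q)\bigr)
&\le\dim\bigl(\underline E_{-\tau'(q^-)}\cap\overline F_{-\tau'(q^+)}\bigr)\\
&\le\max\bigl\{\tau^*(-\tau'(q^-)),\,\tau^*(-\tau'(q^+))\bigr\}.
\end{align*}
\end{Theorem}

In Section 3 the same tools give a sufficient condition for the formalism.

\begin{Theorem}\label{formalism}
If $(\tau_n(q))$ converges and $\tau$ is differentiable at $q$, then for
$\alpha=-\tau'(q)$,
\[
\dim(E_\alpha\cap F_\alpha)=\tau^*(\alpha)=\alpha q+\tau(q).
\]
\end{Theorem}

Section 4, which can be read independently, is devoted to the main result.

\begin{Theorem}\label{main}
Let $S$ be a nonempty, at most countable subset of
$(0,+\infty)\setminus\{1\}$. There is an inhomogeneous Bernoulli product whose
set of phase transitions in $(0,+\infty)$ is exactly $S\cup\{1\}$. In
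particular, the phase transitions can be dense in $(1,+\infty)$.
\end{Theorem}

The last sentence is Theorem 1.4 of \cite{BT11}. The countability of $S$ is
necessary, because $\tau$ is convex. We also show, in
Proposition~\ref{three}, that three values of the weights are enough, and that
the transitions can be dense in all of $\R$.

The only earlier proof of density that we know is that of \cite{BT11} and its
first version \cite{BT07}. It creates the transitions two at a time, by taking
the maximum of the current spectrum and a new function. Finding this function
requires a delicate monotonicity lemma and the positivity of the solution of a
$3\times3$ linear system. Since a new maximum may erase earlier transitions, the
induction in \cite{BT11} has to keep track of their positions and sizes, and it
ends with a diagonal argument.

We {\em add} the transitions instead. In a sum of convex functions the jumps of
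the derivative cannot cancel, so each transition can be produced without regard
to the others. For $S=\{s_1,s_2,\dots\}$, the spectrum we construct is
\[
\tau(q)=\sum_{j\ge1}2^{-j}\max\Bigl(f(q),\ f(s_j)\,\frac{1-q}{1-s_j}\Bigr)
\quad(q>0),\qquad\text{where } f=\tau(1/3,\cdot).
\]
Summing functions with prescribed corners is the classical condensation of
singularities, and the use of long blocks to realize a supremum comes from the
examples cited above, including those of \cite{BT11}. What we add is the choice
of secants, and the observation that the whole series is a single supremum which
one product can realize.

\section{Proof of Theorem \ref{bounds}}

We use Billingsley's lemma (\cite{Bil65}, see also \cite{Heu07}) in the
following form. Let $\nu$ be a Borel probability measure on $\Sigma$, put
$d_n(x)=-\frac1n\log_2\nu(I_n(x))$, and let $A$ be a Borel set with $\nu(A)=1$.
If $\liminf_n d_n\ge d$ $\nu$-almost everywhere, then $\dim A\ge d$. If
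$\liminf_n d_n\le d$ at every point of $A$, then $\dim A\le d$.

Fix $q$ with $\tau(q)<+\infty$. As in \cite{BT11}, we take for $\nu$ the
Bernoulli product with weights $\tilde p_i=p_i^q/(p_i^q+(1-p_i)^q)$. By
\eqref{mean}, $\nu(I)=\mu(I)^q2^{-n\tau_n(q)}$ for $I\in\mathcal F_n$, that is,
\begin{equation}\label{gibbs}
d_n(x)=q\alpha_n(x)+\tau_n(q)\qquad\text{for all }x\in\Sigma.
\end{equation}
The next two lemmas are standard probabilistic arguments, in the spirit of
\cite{Heu07}. The second is an almost sure form of the Chernoff estimate used in
Section 2 of \cite{BT11}.

\begin{Lemma}\label{lln}
We have $d_n-\bigl(\tau_n(q)-q\tau_n'(q)\bigr)\to0$ $\nu$-almost everywhere.
\end{Lemma}

\begin{Proof}
Under $\nu$, $nd_n$ is the $n$th partial sum of a sequence of independent
variables. The $i$th one takes the values $-\log_2\tilde p_i$ and
$-\log_2(1-\tilde p_i)$ with probabilities $\tilde p_i$ and $1-\tilde p_i$.
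Their second moments are uniformly bounded, since $t\log^2t$ is bounded on
$(0,1)$. By the strong law of large numbers, $d_n-\int d_n\,d\nu\to0$ almost
everywhere. Differentiating the definition of $\tau_n$ gives
$\tau_n'(q)=-\int\alpha_n\,d\nu$, so that
$\int d_n\,d\nu=\tau_n(q)-q\tau_n'(q)$ by \eqref{gibbs}.
\end{Proof}

\begin{Lemma}\label{chernoff}
Let $n_1<n_2<\cdots$ satisfy $\tau_{n_k}(q)\to\tau(q)$. Then, $\nu$-almost
everywhere,
\[
-\tau'(q^+)\le\liminf_k\alpha_{n_k}\le\limsup_k\alpha_{n_k}\le-\tau'(q^-).
\]
\end{Lemma}

\begin{Proof}
Fix $t\in\R$ and put
$Z_n(x)=\mu(I_n(x))^t\,2^{n\tau_n(q)-n\tau_n(q+t)}$. Then $\int Z_n\,d\nu=1$, so
$\nu(Z_n>n^2)\le n^{-2}$. By the Borel--Cantelli lemma, almost everywhere
$Z_n\le n^2$ for all large $n$. Taking logarithms, we get
\[
\limsup_k\,(-t\alpha_{n_k})\le\tau(q+t)-\tau(q)\qquad\nu\text{-almost everywhere}.
\]
Apply this with $t=\pm1/m$, divide by $|t|$ and let $m\to\infty$.
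\end{Proof}

\begin{Proof}[Proof of Theorem \ref{bounds}]
Let $A=\underline E_{-\tau'(q^-)}\cap\overline F_{-\tau'(q^+)}$.
Lemma~\ref{chernoff} gives $\nu(A)=1$, and the lower bound follows from
Lemma~\ref{lln} and Billingsley's lemma.

For $q=0$ the upper bound equals $1$ and is trivial. Otherwise put
$\alpha=-\tau'(q^-)$ if $q>0$, and $\alpha=-\tau'(q^+)$ if $q<0$. At every point
of $A$ we have $\liminf_n q\alpha_n\le q\alpha$, hence by \eqref{gibbs}
\[
\liminf_n d_n\le\alpha q+\tau(q)=\tau^*(\alpha).
\]
The equality holds because $-\alpha$ is the slope of a supporting line of $\tau$
at $q$. Billingsley's lemma now gives $\dim A\le\tau^*(\alpha)$.
\end{Proof}

\section{Proof of Theorem \ref{formalism}}

We keep the measure $\nu$ of Section 2.

\begin{Proof}[Proof of Theorem \ref{formalism}]
Lemma~\ref{chernoff} applies with $n_k=k$ and shows that
$\nu(E_\alpha\cap F_\alpha)=1$. At every point of this set, \eqref{gibbs} gives
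$d_n\to\alpha q+\tau(q)=\tau^*(\alpha)$. The two halves of Billingsley's lemma
yield the result.
\end{Proof}

\section{Proof of Theorem \ref{main}}

Put
\[
f(q)=\tau(1/3,q)=\log_2(1+2^q)-q\log_23,\qquad \ell(q)=\tau(1/2,q)=1-q.
\]
The derivative $f'(q)=2^q/(1+2^q)-\log_23$ is bounded and strictly increasing,
so $f$ is Lipschitz and strictly convex. For $q\ne0,1$, the function
$p\mapsto p^q+(1-p)^q$ is symmetric about $1/2$ and strictly monotone on
$(0,1/2]$. It follows that
\begin{equation}\label{between}
\text{for $q>0$, $\ \tau(p,q)$ lies between $0$ and $\ell(q)$, and tends to $0$
as $p\to0$.}
\end{equation}

One lemma is needed.

\begin{Lemma}\label{sup}
Let $\mathcal G$ be a nonempty, at most countable family of functions
$af+b\ell$ with $a,b\ge0$ and $a+b\le1$. There is an inhomogeneous Bernoulli
product such that $\tau(q)=\sup_{G\in\mathcal G}G(q)$ for all $q>0$.
\end{Lemma}

\begin{Proof}
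List the family as $G_k=a_kf+b_k\ell$, $k\ge1$, with each member occurring
infinitely often. Let $W_k$ be a word of $k$ weights, consisting of
$\lfloor ka_k\rfloor$ weights $1/3$, then $\lfloor kb_k\rfloor$ weights $1/2$,
and $2^{-k}$ in the remaining places. The sequence $(p_n)$ is made of $1!$ copy
of $W_1$, then $2!$ copies of $W_2$, then $3!$ copies of $W_3$, and so on. The
copies of $W_k$ end at position $N_k=\sum_{j\le k}j\cdot j!=(k+1)!-1$.

Fix $q>0$. By \eqref{between}, the numbers $\tau(p_i,q)$ are bounded, and the
mean of $\tau(\cdot,q)$ over $W_k$ is $G_k(q)+o(1)$. Let $N_k\le n<N_{k+1}$.
The word $p_1\dots p_n$ consists of complete copies of $W_k$ and $W_{k+1}$,
apart from its first $N_{k-1}$ terms and at most $k$ final terms. As
$(N_{k-1}+k)/N_k\to0$, formula \eqref{mean} gives
\[
\tau_n(q)=\frac{N_k}{n}\,G_k(q)+\Bigl(1-\frac{N_k}{n}\Bigr)G_{k+1}(q)+o(1)
\qquad(n\to\infty).
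\]
Hence $\tau(q)\le\sup_kG_k(q)$. Taking $n=N_k$ gives
$\tau(q)\ge\limsup_kG_k(q)=\sup_kG_k(q)$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]
Write $S=\{s_1,s_2,\dots\}$, with repetitions if $S$ is finite, and put
\[
g_j=r_j\ell,\qquad r_j=f(s_j)/\ell(s_j).
\]
By \eqref{between}, $0\le r_j\le1$. The function $f-g_j$ is strictly convex and
vanishes at $1$ and at $s_j$. It therefore has no other zero, and its derivative
is nonzero at both points. Thus $M_j=\max(f,g_j)$ is a convex function which
fails to be differentiable exactly at $1$ and $s_j$.

For each finite set $J\subset\N$, the function
\[
G_J=f+\sum_{j\in J}2^{-j}(g_j-f)
=\Bigl(1-\sum_{j\in J}2^{-j}\Bigr)f+\Bigl(\sum_{j\in J}2^{-j}r_j\Bigr)\ell
\]
has the form required in Lemma~\ref{sup}. So there is an inhomogeneous Bernoulli
product whose spectrum on $(0,+\infty)$ is
\begin{equation}\label{series}
\tau=\sup_JG_J=f+\sum_{j\ge1}2^{-j}\max(g_j-f,0)=\sum_{j\ge1}2^{-j}M_j.
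\end{equation}
The $M_j$ have a common Lipschitz constant. By dominated convergence, one-sided
derivatives may be taken term by term:
\begin{equation}\label{jump}
\tau'(q^+)-\tau'(q^-)=\sum_{j\ge1}2^{-j}\bigl(M_j'(q^+)-M_j'(q^-)\bigr).
\end{equation}
All the terms are nonnegative, and the $j$th is positive if and only if
$q\in\{1,s_j\}$. The phase transitions in $(0,+\infty)$ are therefore exactly
the points of $S\cup\{1\}$. For the last assertion, take
$S=\mathbb Q\cap(1,+\infty)$.
\end{Proof}

We close with a complement. The product above has arbitrarily small weights.
These can be avoided at the cost of an application of Rolle's theorem. (Zero
counting is also used to compare spectra in \cite{She13}.)

\begin{Proposition}\label{three}
In Theorem~\ref{main}, all the weights can be taken in $\{1/9,1/3,1/2\}$. There
is also a product with these weights whose phase transitions are dense in $\R$.
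\end{Proposition}

\begin{Proof}
Let $h(q)=\tau(1/9,q)=\log_2(1+8^q)-q\log_29$. With $1/9$ in place of $2^{-k}$,
the proof of Lemma~\ref{sup} applies to convex combinations of $f$, $\ell$ and
$h$, and to every $q\in\R$. Put $u=f-\ell$ and $v=h-\ell$. Given points
$s_j\in\R\setminus\{0,1\}$, we now set
\[
g_j=(1-r_j)\ell+r_jh,\qquad r_j=u(s_j)/v(s_j).
\]
Here $0<r_j<1$, by the strict monotonicity of $\tau(\cdot,s_j)$ on $(0,1/2]$.
The functions $G_J=f+\sum_{j\in J}2^{-j}(g_j-f)$ are convex combinations of $f$,
$\ell$ and $h$, and the $M_j=\max(f,g_j)$ are again convex and uniformly
Lipschitz. So \eqref{series} and \eqref{jump} hold on $\R$ for a product with the
three given weights. It remains to examine the zeros of $D_j=f-g_j=u-r_jv$,
which include $0$, $1$ and $s_j$.

The ratio
\[
\frac{u''(q)}{v''(q)}
=\frac{2^q\,(1+2^q)^{-2}}{9\cdot8^q\,(1+8^q)^{-2}}
=\frac{(2^q+2^{-q}-1)^2}{9}
\]
is strictly increasing on $[0,+\infty)$, so $D_j''$ has at most one zero there.
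By Rolle's theorem, $D_j'$ has at most two zeros there and $D_j$ at most three.
If $s_j>0$, these three zeros are $0$, $1$ and $s_j$. They are simple, since the
two zeros of $D_j'$ lie strictly between consecutive ones. Hence, on
$(0,+\infty)$, $M_j$ fails to be differentiable exactly at $1$ and $s_j$, and
\eqref{jump} gives the first assertion.

For $s_j$ of either sign, $D_j'(s_j)=w(s_j)/v(s_j)$, where $w=u'v-uv'$. The
function $w$ is real analytic on $\R$, and we have just seen that it does not
vanish on $(1,+\infty)$. Its zeros are therefore isolated. Choose $(s_j)$ dense
in $\R$, avoiding $0$, $1$ and the zeros of $w$. Then $M_j$ is not
differentiable at $s_j$, and by \eqref{jump} every $s_j$ is a phase transition.
\end{Proof}

\end{document}
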